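# FOCK SPACE, FREDHOLM INDEX AND THE QUANTUM HALL EFFECT: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiang and Xia determined the Hall conductance of any number of filled Landau levels, identified it with the Fredholm index of a Toeplitz operator, and found the associated principal function. We give a short proof of these results that treats all Landau levels at once. It consists of one kernel estimate, one differentiation under a dilation, and an algebraic argument that replaces the Carey–Pincus theory.

## 1. Introduction

A charged particle moving in the plane $\mathbf C$ under a constant magnetic field $b>0$ is described by the Landau Hamiltonian
$$H_b=\Big(\frac1i\frac{\partial}{\partial x}+\frac b2y\Big)^2+\Big(\frac1i\frac{\partial}{\partial y}-\frac b2x\Big)^2$$
on $L^2=L^2(\mathbf C)$. Let $P_j$ be the projection onto the eigenspace for the Landau level $(2j+1)b$, $j\ge0$. Fix a finite set $J$ of $N\geq1$ levels and write
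$$P=\sum_{j\in J}P_j .$$
For $J=\{0,\dots,\ell\}$, this is the Fermi projection at any energy strictly between $(2\ell+1)b$ and $(2\ell+3)b$.

Fix $a>0$ and $0<\theta<\pi$. Let $\eta,\xi:\mathbf R\to[0,1]$ be measurable functions that equal $0$ on $(-\infty,-a)$ and $1$ on $(a,\infty)$. They need not be continuous or monotone. Put $x_1(z)=\operatorname{Re}z$ and $x_2(z)=\operatorname{Re}(e^{-i\theta}z)$, and define the *switch functions*
$$f_1=\eta\circ x_1,\qquad f_2=\xi\circ x_2. \tag{1.1}$$
Write $M_f$ for multiplication by $f$, and $T_f$ for the Toeplitz operator $h\mapsto P(fh)$ on $PL^2$. Expanding the commutators shows that $P[M_f,P][M_g,P]=(T_fT_g-T_{fg})P$. Hence
$$[T_{f_1},T_{f_2}]P=P[M_{f_1},P][M_{f_2},P]-P[M_{f_2},P][M_{f_1},P], \tag{1.2}$$
and the Kubo formula for the Hall conductance reads $\sigma_{\rm Hall}(P)=-i\operatorname{tr}[T_{f_1},T_{f_2}]$.

Let $F=f_1+if_2$ and $S=\{x+iy:x,y\in[0,1]\}$. The main result of Thiang and Xia [15] covers $J=\{0,\dots,\ell\}$ and $J=\{j\}$. It says that both terms on the right of (1.2) are in the trace class, that $T_F$ has essential spectrum $\partial S$, and that
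$$\operatorname{tr}[T_{f_1},T_{f_2}]=\frac N{2\pi i}, \tag{1.3}$$
$$\operatorname{index}(T_F-\lambda)=-N\quad\text{for }\lambda\in S\setminus\partial S, \tag{1.4}$$
$$\operatorname{tr}[p(T_{f_1},T_{f_2}),q(T_{f_1},T_{f_2})]=\frac N{2\pi i}\iint_S\{p,q\}\,dx\,dy\quad\text{for }p,q\in\mathbf C[x,y]. \tag{1.5}$$
Here $\{p,q\}=p_xq_y-p_yq_x$. We prove all of this, for every $J$, as Theorem 6.1. The further examples in Sections 9 and 10 of [15] are not discussed.

Earlier, Avron, Seiler and Simon [1] had obtained the Hall conductance of a Landau level using truncated traces and a different Fredholm index. Trace class membership was established in [5] and [8], and Thiang [13] evaluated (1.3) for $J=\{0\}$.

The proof in [15] starts from estimates of double lattice sums and builds a Fredholm inverse from four wedges. It reduces each higher level to the lowest one by ladder operators, smoothing and a homotopy, and then proves that the levels contribute additively. The trace is linked to the index by the Helton–Howe–Carey–Pincus theory [6,2].

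A second line of work explains why $2\pi i\operatorname{tr}[A,B]$ is an integer when $A,B$ are self-adjoint and
$$[A,B]\quad\text{and}\quad(A-A^2)(B-B^2)\quad\text{are in the trace class.} \tag{1.6}$$
Ludewig and the author of [13] isolated this condition in [8]. They deduced integrality from Kitaev's determinant formula [7], which was proved in [4] and in greater generality in [14]. See [9] for an approach by algebraic $K$-theory. The integrality argument gives neither the value (1.3) nor the formulas (1.4) and (1.5).

Our proof has three steps. In Section 3, a single estimate on the kernel of $P$ gives all the trace class assertions, including (1.6). In Section 4, we get (1.3) by differentiating the identity $P^3=P$ under a dilation. No integral involving a Laguerre polynomial has to be evaluated, and additivity needs no separate proof. In Section 5, we show directly that (1.6) determines the principal function and the index.

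Apart from textbook operator theory and the classical eigenfunctions of $H_b$, we use one quoted result, a consequence of Lidskii's theorem [11, Corollary 3.8]:

> **(L)** If $X,Y$ are bounded and both $XY$ and $YX$ are in the trace class, then $\operatorname{tr}[X,Y]=0$.

Several ideas are borrowed. Integrals of rank-one operators are used for trace norm estimates in [15]. Proposition 4.1 follows the calculation in [1,13,15]. Proposition 4.2 is a form of Středa's formula, which equates the Hall conductance with the derivative of the density in the magnetic field; see [12] and [10, Section 5.6], and see [3] for a calculation by ladder operators. Lemma 5.1 is the algebraic lemma of Helton, Howe and Wallach [6], for which we include a proof. The operator $W$ in Proposition 5.3 is modelled on Kitaev's flow of a unitary operator [7, Appendix C].

## 2. Landau levels and their kernels

A dilation changes $b$ to $2$ and preserves the class of switch functions, so we assume $b=2$. Integrals over $\mathbf C$ are taken with respect to area. We write $z\wedge w=\operatorname{Im}(\bar zw)$ and $\partial=\partial/\partial z$.

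We have $e^{|z|^2/2}H_2e^{-|z|^2/2}=2+4(\bar z-\partial)\bar\partial$, and $P_jL^2$ has the classical orthonormal basis
$$e_{j,m}(z)=(\pi\,j!\,m!)^{-1/2}e^{-|z|^2/2}(\bar z-\partial)^jz^m,\qquad m\ge0.$$
Multiplication by $\sqrt\pi e^{|z|^2/2}$ commutes with every $M_f$ and identifies $P_jL^2$ with the $j$-th Fock space of [15].

**Lemma 2.1.** *The integral kernel of $P$ has the form*
$$K(z,w)=e^{-i\,z\wedge w}\,k(z-w), \tag{2.1}$$
*where $k(z)$ is $e^{-|z|^2/2}$ times a real polynomial in $|z|^2$, and $k(0)=N/\pi$.*

*Proof.* Termwise differentiation of the power series of $e^{z\bar w}$ gives
$$\sum_me_{j,m}(z)\overline{e_{j,m}(w)}=\frac{e^{-(|z|^2+|w|^2)/2}}{\pi\,j!}(w-\partial_{\bar w})^j(\bar z-\partial_z)^je^{z\bar w}.$$
The derivatives on the right equal
$$e^{z\bar w}(w-z-\partial_{\bar w})^j(\bar z-\bar w)^j=j!\,e^{z\bar w}\sum_{n=0}^j\binom jn\frac{(-|z-w|^2)^n}{n!}.$$
The last sum is $1$ when $z=w$. Also, $z\bar w-(|z|^2+|w|^2)/2=-i\,z\wedge w-|z-w|^2/2$. Now sum over $j\in J$. $\square$

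Put $K_v=K(\cdot,v)$. Then $K_v\in PL^2$, $\|K_v\|=\|k\|$, and $(Ph)(v)=\langle h,K_v\rangle$ for $h\in L^2$. Since $K_0=k$, the identity $PK_0=K_0$ and its value at $s=0$ read
$$\int e^{-i\,s\wedge t}k(s-t)k(t)\,dt=k(s),\qquad\int k(t)^2\,dt=k(0). \tag{2.2}$$

## 3. Trace class membership

Say that a bounded operator $X$ on $L^2$ has *columns* $X_v\in L^2$, $v\in\mathbf C$, if for each $h\in L^2$ we have $(X^*h)(v)=\langle h,X_v\rangle$ almost everywhere. For bounded $Y$, the operator $YP$ has columns $YK_v$. For a bounded real function $f$, the skew-adjoint operator $[M_f,P]$ has columns $(f-f(v))K_v$.

Let $\varphi\otimes\psi$ denote the operator $h\mapsto\langle h,\psi\rangle\varphi$. Its trace norm is $\|\varphi\|\|\psi\|$ and its trace is $\langle\varphi,\psi\rangle$.

**Lemma 3.1.** *Suppose that $X,Y$ have columns with $\|X_v\|\le Ce^{-|x_1(v)|}$ and $\|Y_v\|\le Ce^{-|x_2(v)|}$. Then*
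$$XY^*=\int X_v\otimes Y_v\,dv,$$
*and the integral converges absolutely in the trace norm.*

*Proof.* In the coordinates $x_1,x_2$, the area element is $dx_1dx_2/\sin\theta$. Hence $\int\|X_v\|\|Y_v\|\,dv\le4C^2/\sin\theta$. The identity holds because $\langle Y^*g,X^*h\rangle=\int\langle g,Y_v\rangle\langle X_v,h\rangle\,dv$ for all $g,h\in L^2$. $\square$

**Lemma 3.2.** *Let $C=e^a\|e^{|\cdot|}k\|$. For $\nu=1,2$ and all $v\in\mathbf C$,*
$$\|(f_\nu-f_\nu(v))K_v\|\le Ce^{-|x_\nu(v)|}\quad\text{and}\quad\|(T_{f_\nu}-T_{f_\nu}^2)K_v\|\le Ce^{-|x_\nu(v)|}.$$

*Proof.* By the definition of a switch function,
$$f_\nu(v+t)\ne f_\nu(v)\quad\text{implies}\quad|x_\nu(v)|\le a+|t|. \tag{3.1}$$
Thus $|f_\nu(v+t)-f_\nu(v)|\le e^{a+|t|-|x_\nu(v)|}$. Since $|K_v(v+t)|=|k(t)|$, the first bound follows.

Write $T=T_{f_\nu}$, so that $0\le T\le1$. If $|x_\nu(v)|\le a$, the second bound follows from $\|K_v\|\le Ce^{-a}$. Otherwise $\epsilon=f_\nu(v)$ is $0$ or $1$, and
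$$(T-T^2)K_v=(1-\epsilon-T)(T-\epsilon)K_v=(1-\epsilon-T)P(f_\nu-f_\nu(v))K_v.$$
Since $\|1-\epsilon-T\|\le1$, the first bound gives the second. $\square$

**Proposition 3.3.** *The products $[M_{f_1},P_j][M_{f_2},P_{j'}]$, $j,j'\ge0$, are in the trace class. The pair $A=T_{f_1}$, $B=T_{f_2}$ satisfies* (1.6).

*Proof.* Lemma 3.2 holds for every $J$, in particular for $\{j\}$ and $\{j'\}$. So Lemma 3.1 applies to $X=[M_{f_1},P_j]$ and $Y=[M_{f_2},P_{j'}]$, which proves the first assertion. Taking adjoints gives the products in the opposite order. By (1.2), $[A,B]$ is in the trace class. Finally, apply Lemma 3.1 to $X=(A-A^2)P$ and $Y=(B-B^2)P$. $\square$

## 4. Trace calculation by dilation

By (2.1), for all $v,s,t\in\mathbf C$,
$$K(v,v+s)K(v+s,v+t)K(v+t,v)=G(s,t),$$
where
$$G(s,t)=e^{-i\,s\wedge t}\,k(-s)\,k(s-t)\,k(t)$$
is a Schwartz function on $\mathbf C^2$ that does not depend on $v$.

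**Proposition 4.1.** *We have $\operatorname{tr}[T_{f_1},T_{f_2}]=\iint(s\wedge t)\,G(s,t)\,ds\,dt$.*

*Proof.* By Lemmas 3.1 and 3.2,
$$\begin{aligned}\operatorname{tr}(P[M_{f_1},P][M_{f_2},P])&=-\int\big\langle P(f_1-f_1(v))K_v,\ (f_2-f_2(v))K_v\big\rangle\,dv\\&=-\iiint G(s,t)\,\big(f_1(v+t)-f_1(v)\big)\big(f_2(v+s)-f_2(v)\big)\,ds\,dt\,dv.\end{aligned}$$
By (3.1), for fixed $s,t$ the integrand vanishes unless $v$ lies in a parallelogram of area $4(a+|s|)(a+|t|)/\sin\theta$. So the integral converges absolutely, and we may integrate in $v$ first.

For real $c$ and large $R$,
$$\int_{-R}^R(\eta(x+c)-\eta(x))\,dx=\int_R^{R+c}\eta-\int_{-R}^{-R+c}\eta=c,$$
and likewise for $\xi$. Using the coordinates $x_1(v),x_2(v)$, we obtain
$$\operatorname{tr}(P[M_{f_1},P][M_{f_2},P])=-\frac1{\sin\theta}\iint G(s,t)\,x_1(t)x_2(s)\,ds\,dt.$$
The same formula holds with the indices $1$ and $2$ interchanged. Subtract the two, and use (1.2) and the identity $x_1(s)x_2(t)-x_1(t)x_2(s)=(s\wedge t)\sin\theta$. $\square$

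**Proposition 4.2.** *We have $\iint(s\wedge t)\,G(s,t)\,ds\,dt=k(0)/2i$.*

*Proof.* The function $k$ is even, so (2.2) gives $\iint G=\int k^2=k(0)$. Therefore, for $r>0$,
$$\iint e^{-ir^2s\wedge t}\,k(-rs)\,k(r(s-t))\,k(rt)\,ds\,dt=r^{-4}k(0).$$
Differentiate at $r=1$. The Gaussian decay of $k$ allows us to do this under the integral. With $\dot k(z)=\frac d{dr}k(rz)|_{r=1}$, we get
$$-2i\iint(s\wedge t)\,G(s,t)\,ds\,dt+I_1+I_2+I_3=-4k(0), \tag{4.1}$$
where $I_n$ is the integral $\iint G$ with the $n$-th factor $k$ replaced by $\dot k$.

The substitution $(s,t)\mapsto(t-s,-s)$ preserves the measure and $s\wedge t$, and it permutes $-s$, $s-t$, $t$ cyclically. Hence $I_1=I_2=I_3$. Integrating in $t$ by (2.2), we find
$$I_1=\int\dot k(s)k(s)\,ds=\frac12\frac d{dr}\Big|_{r=1}\int k(rs)^2\,ds=\frac12\frac d{dr}\Big|_{r=1}r^{-2}k(0)=-k(0).$$
Substituting this in (4.1) completes the proof. $\square$

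## 5. From the trace to the index

In this section $A,B$ are any operators on an infinite-dimensional Hilbert space that satisfy $0\le A\le1$, $0\le B\le1$ and (1.6). Put $\kappa=\operatorname{tr}[A,B]$.

Since $A$ and $B$ commute modulo the trace class, so do any two polynomials in them. Define
$$\tau(p,q)=\operatorname{tr}[p(A,B),q(A,B)],\qquad p,q\in\mathbf C[x,y].$$
Reordering the factors in $p(A,B)$ or $q(A,B)$ changes it by a trace class operator, which does not affect $\tau(p,q)$. Thus $\tau$ is a well-defined antisymmetric bilinear form.

**Lemma 5.1.** *For all $p,q\in\mathbf C[x,y]$,*
$$\tau(p,q)=\tau(pq_x,x)+\tau(pq_y,y). \tag{5.1}$$
*There is a linear functional $\Lambda$ on $\mathbf C[x,y]$ such that $\tau(p,q)=\Lambda(\{p,q\})$.*

*Proof.* The identity $[X,YZ]=[XY,Z]+[ZX,Y]$ gives
$$\tau(p,qr)=\tau(pq,r)+\tau(pr,q).$$
So the polynomials $q$ for which (5.1) holds for every $p$ form an algebra. This algebra contains $1$, $x$ and $y$, which proves (5.1).

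Define $\Lambda$ by $\Lambda(r_x)=\tau(r,y)$. This is legitimate because $\partial_x$ is surjective and $\tau(r,y)=0$ when $r$ depends only on $y$. Given $r$, choose $R$ with $R_x=r$. By (5.1),
$$0=\tau(1,R)=\tau(r,x)+\tau(R_y,y)=\tau(r,x)+\Lambda(r_y).$$
Thus $\tau(r,x)=-\Lambda(r_y)$, and (5.1) becomes $\tau(p,q)=\Lambda\big((pq_y)_x-(pq_x)_y\big)=\Lambda(\{p,q\})$. $\square$

**Proposition 5.2.** *For all $p,q\in\mathbf C[x,y]$, we have $\tau(p,q)=\kappa\iint_S\{p,q\}\,dx\,dy$.*

*Proof.* Let $\mathcal I$ be the set of polynomials in one variable that vanish at $0$ and $1$. By (1.6), both $\varphi(A)\psi(B)$ and $\psi(B)\varphi(A)$ are in the trace class when $\varphi,\psi\in\mathcal I$.

Fix $\psi\in\mathcal I$. By (L), $\tau(\varphi(x),\psi(y))=0$ for every $\varphi\in\mathcal I$. The same is true for $\varphi=1$. It is also true for $\varphi_0(x)=3x^2-2x^3$, because $\varphi_0'\in\mathcal I$ and (5.1) gives
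$$\tau(\psi(y),\varphi_0(x))=\operatorname{tr}[\psi(B)\varphi_0'(A),A]=0.$$
Since $\varphi_0(0)\ne\varphi_0(1)$, these polynomials span $\mathbf C[x]$. Thus $\tau(\varphi(x),\psi(y))=0$ whenever $\psi\in\mathcal I$, and by symmetry whenever $\varphi\in\mathcal I$.

For arbitrary $\varphi,\psi$, we may therefore replace each by the affine function that agrees with it at $0$ and $1$. This gives
$$\Lambda(\varphi'(x)\psi'(y))=\tau(\varphi(x),\psi(y))=\kappa\,(\varphi(1)-\varphi(0))(\psi(1)-\psi(0))=\kappa\iint_S\varphi'(x)\psi'(y)\,dx\,dy.$$
The products $\varphi'(x)\psi'(y)$ span $\mathbf C[x,y]$. Hence $\Lambda=\kappa\iint_S$, and Lemma 5.1 finishes the proof. $\square$

**Proposition 5.3.** *The essential spectrum of $T=A+iB$ is contained in $\partial S$, and*
$$\operatorname{index}(T-\lambda)=-2\pi i\kappa\quad\text{for }\lambda\in S\setminus\partial S.$$
*If $\kappa\ne0$, then the essential spectrum equals $\partial S$.*

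*Proof.* The image $\hat T$ of $T$ in the Calkin algebra is normal. By the spectral mapping theorem and (1.6), each point $x+iy$ of its spectrum satisfies $x,y\in[0,1]$ and $(x-x^2)(y-y^2)=0$. So this spectrum lies in $\partial S$.

Define
$$\omega(x+iy)=1+(e^{-2\pi ix}-1)y,\qquad W=1+(e^{-2\pi iA}-1)B.$$
The image of $W$ in the Calkin algebra is $\omega(\hat T)$. The function $\omega$ equals $1$ on three sides of $S$ and equals $e^{-2\pi ix}$ on the top side. Thus its winding number along $\partial S$ is $1$, the same as that of $z-\lambda$. Hence $z-\lambda=\omega(z)e^{g(z)}$ on $\partial S$ for some continuous $g$, and $\hat T-\lambda=\omega(\hat T)e^{g(\hat T)}$. An exponential in the Calkin algebra lifts to an invertible operator. Therefore
$$\operatorname{index}(T-\lambda)=\operatorname{index}W.$$

Write $\|\cdot\|_1$ for the trace norm. Since $\|[A^m,B]\|_1\le m\|[A,B]\|_1$, the operators $e^{\pm2\pi iA}$ commute with $B$ modulo the trace class. We have
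$$1-|\omega|^2=|e^{-2\pi ix}-1|^2(y-y^2)=\gamma(x)(x-x^2)(y-y^2)$$
with $\gamma$ continuous. So $1-W^*W$ and $1-WW^*$ both differ from $\gamma(A)(A-A^2)(B-B^2)$ by trace class operators, and hence are in the trace class. By the polar decomposition, $W^*W$ and $WW^*$ are unitarily equivalent on the orthogonal complements of their kernels. This gives the familiar formula
$$\operatorname{index}W=\operatorname{tr}(1-W^*W)-\operatorname{tr}(1-WW^*)=\operatorname{tr}[W,W^*].$$

Now $W=1+\sum_{m\ge1}c_mA^mB$ with $c_m=(-2\pi i)^m/m!$. Moreover,
$$[A^mB,BA^n]=[A^m,B]BA^n-BA^m[A^n,B]$$
has trace norm at most $(m+n)\|[A,B]\|_1$. So the series $[W,W^*]=\sum_{m,n}c_m\bar c_n[A^mB,BA^n]$ converges in the trace norm. Applying Proposition 5.2 term by term,
$$\operatorname{tr}[W,W^*]=\kappa\iint_S\{\omega,\bar\omega\}\,dx\,dy=-4\pi i\kappa\iint_Sy\,(1-\cos2\pi x)\,dx\,dy=-2\pi i\kappa.$$

Finally, $\operatorname{index}(T-\lambda)=0$ outside $S$, since the index is locally constant and $T-\lambda$ is invertible for large $\lambda$. If $\kappa\neq0$, the index takes two different values in every neighborhood of a point $\lambda\in\partial S$. So $T-\lambda$ cannot be Fredholm. $\square$

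## 6. Hall conductance as an index

The *principal function* of a pair of self-adjoint operators $A,B$ with trace class commutator is a compactly supported $g\in L^1(\mathbf R^2)$ such that
$$\operatorname{tr}[p(A,B),q(A,B)]=\frac{-1}{2\pi i}\iint\{p,q\}\,g\,dx\,dy\quad\text{for all }p,q\in\mathbf C[x,y].$$
It is unique because every polynomial is a Poisson bracket. We do not need the general existence theorem of [2], since Proposition 5.2 exhibits the function.

**Theorem 6.1.** *Let $P$ be the projection onto any $N\ge1$ Landau levels. Let $f_1,f_2$ be any switch functions* (1.1), *and let $F=f_1+if_2$.*

(a) *The products $[M_{f_1},P][M_{f_2},P]$ and $[M_{f_2},P][M_{f_1},P]$ and the commutator $[T_{f_1},T_{f_2}]$ are in the trace class, and $\operatorname{tr}[T_{f_1},T_{f_2}]=N/(2\pi i)$.*

(b) *The essential spectrum of $T_F$ is $\partial S$, and $\operatorname{index}(T_F-\lambda)=-N$ for every $\lambda\in S\setminus\partial S$.*

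(c) *The trace formula* (1.5) *holds. That is, the principal function of the pair $T_{f_1},T_{f_2}$ is $-N\chi_S$.*

*Proof.* Part (a) follows from Propositions 3.3, 4.1 and 4.2, since $k(0)=N/\pi$. By Proposition 3.3, Section 5 applies to $A=T_{f_1}$ and $B=T_{f_2}$, and by (a) we have $\kappa=N/(2\pi i)$. Parts (b) and (c) are then Propositions 5.3 and 5.2. $\square$

In particular, let the Fermi energy $E$ satisfy $(2\ell+1)b<E<(2\ell+3)b$, so that the Fermi projection is $P=P_0+\dots+P_\ell$. Then for every $\lambda\in S\setminus\partial S$,
$$\sigma_{\rm Hall}(P)=\frac1{2\pi}\operatorname{index}(T_F-\lambda)=-\frac{\ell+1}{2\pi}.$$

**Remark.** It is asked in [13] whether the principal function is also an integer multiple of $\chi_S$ for Fermi projections of lattice models. Propositions 5.2 and 5.3 show that it is, whenever the two compressed switch functions satisfy (1.6).

## References

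1. Avron, J.E., Seiler, R., Simon, B.: Charge deficiency, charge transport and comparison of dimensions. Comm. Math. Phys. **159** 399–422 (1994)

2. Carey, R., Pincus, J.: Mosaics, principal functions, and mean motion in von Neumann algebras. Acta Math. **138** 153–218 (1977)

3. De Nittis, G., Gomi, K., Moscolari, M.: The geometry of (non-Abelian) Landau levels. arXiv:1911.04786

4. Elgart, A., Fraas, M.: On Kitaev's determinant formula. St. Petersburg Math. J. **35** 139–144 (2024)

5. Elgart, A., Schlein, B.: Adiabatic charge transport and the Kubo formula for Landau-type Hamiltonians. Comm. Pure Appl. Math. **57** 590–615 (2004)

6. Helton, J., Howe, R.: Integral operators: commutators, traces, index and homology. Lecture Notes in Math. **345**, pp. 141–209. Springer, Berlin, 1973

7. Kitaev, A.: Anyons in an exactly solved model and beyond. Ann. Physics **321** 2–111 (2006)

8. Ludewig, M., Thiang, G.C.: Quantization of conductance and the coarse cohomology of partitions. arXiv:2308.02819

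9. Ludewig, M., Thiang, G.C.: Large-scale quantization of trace I: Finite propagation operators. arXiv:2506.10957

10. Prodan, E., Schulz-Baldes, H.: Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics. Springer, 2016

11. Simon, B.: Trace Ideals and Their Applications, 2nd edition. Amer. Math. Soc., Providence, 2005

12. Středa, P.: Theory of quantised Hall conductivity in two dimensions. J. Phys. C **15** L717–L721 (1982)

13. Thiang, G.C.: Fractional index of Bargmann–Fock space and Landau levels. arXiv:2401.06660

14. Thiang, G.C.: Proof of Kitaev determinant trivialization conjecture. arXiv:2512.12321

15. Thiang, G.C., Xia, J.: Fock space: A bridge between Fredholm index and the quantum Hall effect. arXiv:2401.07449
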